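\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\BB{{\mathbb B}}
\newcommand\Sph{{\mathbb S}}
\newcommand\cI{{\mathcal I}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\fa{{\mathfrak a}}
\newcommand\db{\bar\partial}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}
\title[Invariant subspaces generated by polynomials]{Invariant subspaces generated by polynomials in Dirichlet-type spaces in the unit ball of $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closure of every polynomial ideal in every Dirichlet-type space of the unit ball, the Drury--Arveson space included. A function lies in the closure exactly when it belongs to the ideal locally in the ball and its boundary jets belong to the ideal along complex tangential manifolds.
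\end{abstract}

\maketitle

\section{Introduction}

The Bergman, Hardy, Drury--Arveson and Dirichlet spaces of the unit ball belong to one scale $D_\alpha$, $\alpha\in\RR$. In several variables no description of all their shift-invariant subspaces is in sight. Much of the theory therefore concerns the subspaces generated by polynomials, that is, the closures $[I]$ of ideals $I\subset\CC[z_1,\dots,z_n]$.

Two questions about these subspaces have been studied separately. The first is when a single polynomial $p$ generates the whole space. For $n=2$ it was raised by Sola \cite{Sola} and answered by Kosi\'nski and Vavitsas \cite{KV}. For general $n$, Vavitsas and Zarvalis \cite{VZ} found a necessary condition, and Sampat \cite{Sampat} recently obtained the full characterization. These results do not identify $[p]$ when $p$ is not cyclic. Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{APRSS} showed that the chain $[p]\supset[p^2]\supset\cdots$ stabilizes if $p$ has no zeros in the ball, and left open the exact place where this happens in the Drury--Arveson space. The second question asks for a Nullstellensatz: does $[I]$ contain every function of the space that belongs to $I$ locally in the ball? In the Bergman space this was proved under transversality assumptions at the sphere \cite{PS,DTY} and for principal ideals \cite{DGW}; see also \cite{Gelca}.

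We determine $[I]$ for all $I$, $n$ and $\alpha$, which settles both questions. The answer is a holomorphic counterpart of two theorems of real analysis: Whitney's description of closed ideals by jets \cite{Whitney}, and the spectral synthesis theorem of Hedberg and Wolff \cite{HW}. For $n=1$ the boundary conditions are those familiar from Korenblum's work \cite{Kor}.

The proof has two parts. First we magnify the ideal near the sphere. Away from an exceptional set $K$, the magnified ideals are almost independent of the normal variable. Together with an extension theorem that is uniform over the Hilbert scheme, this shows that $\varphi f\in[I]$ whenever $f$ belongs to $I$ locally and $\varphi$ is flat on $K$. The set $K$ turns out to be complex tangential, whatever the singularities of $I$. In the second part we use the boundary jets to remove $K$, one dimension at a time.

\subsection{Dirichlet-type spaces in the unit ball}
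Let $\BB$ be the unit ball of $\CC^n$ and $\Sph$ the unit sphere, with normalized measure $\sigma$. A holomorphic function with homogeneous expansion $f=\sum_j f^{(j)}$ belongs to $D_\alpha=D_\alpha(\BB)$ if
$$\|f\|_\alpha^2=\sum_{j\ge0}(n+j)^\alpha\int_\Sph|f^{(j)}|^2\,d\sigma<\infty .$$
Up to equivalent norms, $\alpha=-1,0,n-1,n$ give the Bergman, Hardy, Drury--Arveson and Dirichlet spaces. Functions in $D_\alpha$ grow at most like a fixed power of $(1-|z|)^{-1}$, and
\begin{equation}\label{eq:bergman}
\int_\BB|f|^2(1-|z|^2)^\beta\,dV\asymp\|f\|^2_{-\beta-1},\qquad\beta>-1 .
\end{equation}
Fix a positive integer $N_0>\alpha/2$. By \eqref{eq:bergman}, $\|f\|_\alpha^2$ is comparable to $\sum_{|\gamma|\le N_0}\int_\BB|\partial^\gamma f|^2(1-|z|^2)^{2N_0-\alpha-1}dV$. Write $A^N$ for the Banach algebra of holomorphic functions in $C^N(\overline\BB)$. Then $A^{N_0}$ acts boundedly on $D_\alpha$ by multiplication. A function is \emph{$N$-flat} on a set if all its derivatives of order at most $N$ vanish there. For background see \cite{Rudin,Zhu}.

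\subsection{Invariant subspaces and boundary jets}
Let $I$ be a polynomial ideal, $\cZ(I)$ its zero set, $[I]$ its closure in $D_\alpha$, and $\cI\subset\cO$ the analytic sheaf that it generates. We say that $g\in\cI$ on an open set if all germs of $g$ there belong to $\cI$. The subspace $[I]$ is invariant under $A^{N_0}$. By Cartan's Theorem B it contains every function that belongs to $\cI$ on a neighbourhood of $\overline\BB$.

For $\zeta\in\Sph$ write
$$z=(1+w)\zeta+z',\qquad w\in\CC,\quad z'\perp\zeta .$$
Give $z'$ weight $1$ and $w$ weight $2$. If $g$ is holomorphic near $\zeta$, its \emph{jet} $T^m_\zeta g$ is the sum of the terms of weight at most $m$ in its Taylor series at $\zeta$. We put $T^{-1}_\zeta=0$. Note that $T_\zeta^mI$ is a finite-dimensional space, which contains all jets if $\zeta\notin\cZ(I)$.

A smooth manifold $M\subset\Sph$ is \emph{complex tangential} if $\ip v\zeta=0$ for all $\zeta\in M$ and $v\in T_\zeta M$. Such a manifold is totally real and has dimension at most $n-1$, see \cite[\S10.5]{Rudin}. It need not be connected, and points are allowed. We equip $M$ with its volume measure (counting measure in dimension $0$) and put
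$$s(M)=\alpha-n+\tfrac12\dim M .$$
We shall see in Section~\ref{sec:jets} that for $f\in D_\alpha$ and $0\le m<s(M)$ the jets $\zeta\mapsto T^m_\zeta[f(r\,\cdot)]$ converge in $L^2_{\rm loc}(M)$ as $r\to1^-$. The limit is denoted by $T^m_\zeta f$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $I\subset\CC[z_1,\dots,z_n]$ be an ideal, $\alpha\in\RR$ and $f\in D_\alpha(\BB)$. Then $f\in[I]$ if and only if the following two conditions hold.
\begin{enumerate}
\item[(A)] $f\in\cI$ on $\BB$.
\item[(B)] For every complex tangential manifold $M$ and every integer $m$ with $0\le m<s(M)$,
$$T^m_\zeta f\in T^m_\zeta I\quad\text{for almost every }\zeta\in M.$$
\end{enumerate}
It suffices to test {\rm(B)} on at most $n$ semi-algebraic manifolds, which depend only on $I$ and $\alpha$.
\end{theorem}

For example, $[1-z_1]$ consists of the functions whose derivatives in $z_2,\dots,z_n$ of order less than $\alpha-n$ vanish at $(1,0,\dots,0)$. The first consequence of the theorem is a Nullstellensatz with a sharp range.

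\begin{corollary}\label{null}
Let $I$ be a polynomial ideal.
\begin{enumerate}
\item If $\alpha\le\frac{n+1}2$, then $[I]=\{f\in D_\alpha: f\in\cI\text{ on }\BB\}$. This covers the Bergman and Hardy spaces for all $n$, and the Drury--Arveson space for $n\le3$.
\item If $\frac{n+1}2<\alpha\le\frac{n+3}2$, the only further condition is that $f=0$ almost everywhere on $M\cap\cZ(I)$ for every complex tangential $M$ with $\dim M>2(n-\alpha)$.
\end{enumerate}
The equality in {\rm(1)} fails for $I=(1-z_1^2-\dots-z_n^2)$ whenever $\alpha>\frac{n+1}2$.
\end{corollary}

For principal ideals the next statement is the theorem of \cite{KV} ($n=2$) and of \cite{Sampat} (all $n$). Our proof is independent of theirs.

\begin{corollary}\label{dense}
An ideal $I$ is dense in $D_\alpha$ if and only if $\cZ(I)\cap\BB=\emptyset$ and the set $\cZ(I)\cap\Sph$ is empty or has real dimension at most $2(n-\alpha)$.
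\end{corollary}

Let $o_\zeta(p)$ be the least weight that occurs in the expansion of $p$ at $\zeta$.

\begin{corollary}\label{powers}
Let $p$ be a polynomial without zeros in $\BB$ and let $j\ge0$. Then $[p^j]=[p^{j+1}]$ if and only if $j\,o_\zeta(p)\ge s(M)$ for every complex tangential $M$ and almost every $\zeta\in M\cap\cZ(p)$. In the Drury--Arveson space, the least $j$ for which this holds for all such $p$ is $\lfloor n/4\rfloor$.
\end{corollary}

In \cite{APRSS} this last number was located between $\lfloor n/4\rfloor$ and $\lfloor(n-1)/2\rfloor$.

Several of our tools have classical sources. The potentials of Section~\ref{sec:ct} adapt to singular sets a construction from the theory of smooth peak sets \cite{Nagel,CC}. Section~\ref{sec:div} follows the scheme of cohomology with bounds \cite[\S7.6]{HorSCV}. Section~\ref{sec:remove} uses Gaussian approximation in the spirit of \cite{BT} and almost holomorphic extension as in \cite{HorWer}. Rescaled ideals and uniform division estimates also appear in recent work on the Arveson--Douglas conjecture \cite{DFT1,DFT2}, see also \cite{BD}. No result of these last three papers is needed here.

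\section{Complex tangential semi-algebraic sets}\label{sec:ct}

We use the following facts about semi-algebraic sets, see \cite{BCR,vdD,YC}.
\begin{itemize}
\item Such a set has a finite stratification into connected Nash (analytic and semi-algebraic) manifolds. The frontier $\overline M\setminus M$ of a stratum is a union of strata of smaller dimension.
\item A stratum of dimension $k$ meets a ball of radius $r$ in volume $O(r^k)$.
\item Choices depending on parameters can be made semi-algebraically. In a semi-algebraic family of curves, the domain of each curve splits into a bounded number of points and intervals on which the curve is $C^1$ with monotone real coordinates.
\item (\L ojasiewicz.) If $g,h$ are continuous and semi-algebraic on a compact set and $h$ vanishes wherever $g$ does, then $|h|^L\lesssim|g|$ for some $L$. A continuous semi-algebraic function on a bounded stratum is dominated by a negative power of the distance to the frontier.
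\end{itemize}

Call a compact semi-algebraic set $K\subset\Sph$ \emph{complex tangential} if $\ip{\gamma'}\gamma=0$ for every semi-algebraic $C^1$ curve $\gamma$ in $K$. Every Nash manifold contained in $K$ is then complex tangential. In this section $K$ is such a set, $K\neq\emptyset$, and $d(z)=\dist(z,K)$.

\begin{lemma}\label{potential}
There is a function $\Phi$, holomorphic in $\BB$ and smooth on $\overline\BB\setminus K$, such that each derivative of $\Phi$ is dominated by a power of $1/d$, and for some $c,C>0$
$$c\log(1/d)-C\le\re\Phi\le C\log(1/d)+C .$$
\end{lemma}

\begin{proof}
Stratify $K$. For a stratum $M$ of dimension $k\ge1$ put
$$\Phi_M(z)=\int_M\frac{dx}{(1-\ip zx)^{k/2}},\qquad P_M(z)=\int_M\frac{dx}{|1-\ip zx|^{k/2}} .$$
For $M=\{x\}$ put $\Phi_M=\log\frac2{1-\ip zx}$ and $P_M=\re\Phi_M\ge0$. Let $\Phi=\sum_M\Phi_M$. The upper bounds follow from the volume estimate and the identity
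\begin{equation}\label{eq:re}
2\re(1-\ip zx)=1-|z|^2+|z-x|^2,\qquad x\in\Sph .
\end{equation}

We first show that $\re\Phi_M\ge\frac12P_M-C$ for $k\geq1$. Fix $z\in\overline\BB\setminus K$. For $\lambda\ge1/(2n)$ let
$$M_\lambda=\{x\in M:\ \lambda|x-z|^2\le|\im\ip xz|\le2\lambda|x-z|^2\}.$$
For each value $r$ of $|x-z|$ on $M_\lambda$ choose a point $x(r)=z+r\theta(r)\in M_\lambda$, $|\theta|=1$, semi-algebraically in $(z,\lambda,r)$. The set of these $r$ splits into a bounded number of points and intervals on which $\theta$ is $C^1$ with monotone coordinates. On such an interval put $y=r^{-2}\im\ip{x(r)}z$. Since $\ip{x'}x=0$,
$$(r^2y)'=\im\ip{x'}{z-x}=-r^2\im\ip{\theta'}\theta,\quad\text{so that}\quad |y'+2y/r|\le|\theta'| .$$
Here $y$ has constant sign and $\lambda\le|y|\le2\lambda$. Integration from $a$ to $b$ gives $2\lambda\log(b/a)\le4\lambda+C$. Thus $M_\lambda$ is covered by a bounded number of shells $a\le|x-z|\le2a$, and it contributes $O(\lambda^{-k/2})$ to $P_M(z)$. We sum over $\lambda=2^j/(2n)$, $j\ge0$. At the remaining points of $M$, \eqref{eq:re} gives $|\arg(1-\ip zx)|\le1/n$, so the real part of the integrand of $\Phi_M$ is at least half of its modulus. This proves the claim.

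Let $K_k$ be the union of the strata of dimension at most $k$. It remains to show, by induction on $k$, that
$$\sum_{\dim M\le k}P_M(z)\ge c\log\frac1{\dist(z,K_k)}-C .$$
This is clear for $k=0$. Let $x_0$ be a point of $K_k$ nearest to $z$. We may assume that $\epsilon=|z-x_0|<1$ and that $x_0$ lies in a stratum $M$ of dimension $k$. Put $\varrho=\min(1,\dist(x_0,\overline M\setminus M))$. By \L ojasiewicz's inequality the second fundamental form of $M$ is $O(\varrho^{-L})$ within distance $\varrho/2$ of $x_0$, for some $L\geq1$. Hence $M$ contains a graph $t\mapsto x(t)$ of slope at most $1$ over the ball $|t|<c\varrho^L$ in $T_{x_0}M$.

Along a unit speed curve $\gamma$ in $M$ starting at $x_0$ we have $|\ip{\gamma'(u)}{x_0}|=|\ip{\gamma'(u)}{x_0-\gamma(u)}|\le u$. Therefore $|1-\ip z{x(t)}|\le\epsilon+2|t|^2$, and
$$P_M(z)\gtrsim\int_{|t|<c\varrho^L}(\epsilon+|t|^2)^{-k/2}\,dt .$$
If $\varrho^L\ge\epsilon^{1/4}$, this is at least $c\log(1/\epsilon)-C$. Otherwise $\dist(z,K_{k-1})\le2\epsilon^{1/(4L)}$, and the induction hypothesis applies.
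\end{proof}

Let $\mathcal C^N(K)$ be the space of $g\in C^N(\overline\BB)$ such that $\db g$ is $(N-1)$-flat on $K$.

\begin{lemma}\label{interp}
For every $N$ there are $N',N''\ge N$ with the following properties.
\begin{enumerate}
\item There is a bounded linear operator $E:\mathcal C^{N'}(K)\to A^N$ such that $g-Eg$ is $N$-flat on $K$, and $Eg=g$ if $g$ is holomorphic.
\item For every entire function $\psi$ there is $\varphi\in A^N$ such that $\varphi-\psi$ is $N$-flat on $K$ and $\|\varphi\|_{C^N}\lesssim\max_{|\gamma|\le N''}\max_K|\partial^\gamma\psi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $b$ the function $\Psi=e^{-b\Phi}$ lies in $A^N$ and is $N$-flat on $K$. Each derivative of $1/\Psi$ is dominated by a power of $1/d$. So, for large $N'$, the map $g\mapsto\Psi^{-1}\db g$ is bounded from $\mathcal C^{N'}(K)$ to the closed $(0,1)$-forms of class $C^N(\overline\BB)$. On these forms $\db$ has a linear solution operator $S$ that is bounded in the $C^N$ norm \cite{Siu}. Put $Eg=g-\Psi S(\Psi^{-1}\db g)$.

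Nearby points of $K$ can be joined in $K$ by arcs of length at most a fixed power of their distance \cite[\S6]{BM}. Consequently the Whitney norm of order $N'$ of $\psi$ on $K$ is dominated by $\max_{|\gamma|\le N''}\max_K|\partial^\gamma\psi|$ for some $N''$, see \cite[Ch.~IV, \S3]{Tou}. Let $g$ be the Whitney extension of the derivatives of $\psi$ of order at most $N'$ on $K$. Then $g\in\mathcal C^{N'}(K)$, and we take $\varphi=Eg$.
\end{proof}

\section{Boundary jets. Necessity of the conditions}\label{sec:jets}

For $0<\delta\le1$ put $\Gamma_\delta=\Gamma_\delta(z,\zeta)=1+|1-\ip z\zeta|/\delta$. In the coordinates at $\zeta$,
\begin{equation}\label{eq:gauge}
|w|+|z'|^2\lesssim\delta\,\Gamma_\delta(z,\zeta)\qquad\text{for }|z|\le1+6\delta .
\end{equation}
For a polynomial $g$ of degree at most $1/\delta$ define
$$g^*(\zeta)=\sup_{|z|\le1+6\delta}|g(z)|\,\Gamma_\delta(z,\zeta)^{-2n}.$$

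\begin{lemma}\label{maximal}
The following estimates hold with constants independent of $g$ and $\delta$.
\begin{enumerate}
\item Let $0\le\nu\le n$, and let $\mu$ be a measure on $\Sph$ with $\mu\{\zeta:|1-\ip\xi\zeta|<t\}\lesssim t^\nu$ for all $\xi\in\Sph$, $t>0$. Then $\int(g^*)^2d\mu\lesssim\delta^{\nu-n}\|g\|_0^2$.
\item Let $0<t\le1$ and $|z|\le1+6t$. The part of weight $i$ of $g$ at $\zeta$, evaluated at $z$, is $O\big(g^*(\zeta)(t\Gamma_t/\delta)^{i/2}\big)$. If $t\le\delta$ and $m\ge-1$, then
$$|g(z)-T^m_\zeta g(z)|\lesssim g^*(\zeta)\,(t/\delta)^{(m+1)/2}\,\Gamma_t^{\,2n+m+1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=1+12\delta$, $|z|\le1+6\delta$ and $y=z/R$. Then $\Gamma_\delta(y,\zeta)\asymp\Gamma_\delta(z,\zeta)$ and $\delta\lesssim1-|y|\le\delta\Gamma_\delta(y,\zeta)$. By the triangle inequality for $|1-\ip\cdot\cdot|^{1/2}$, the Poisson--Szeg\H o kernel satisfies
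$$\frac{(1-|y|^2)^n}{|1-\ip y\xi|^{2n}}\lesssim\delta^{-n}\,\Gamma_\delta(z,\zeta)^{3n}\,\Gamma_\delta(\xi,\zeta)^{-2n}.$$
Hence $g^*(\zeta)^2\lesssim\delta^{-n}\int|g(R\xi)|^2\Gamma_\delta(\xi,\zeta)^{-2n}d\sigma(\xi)$. Since $\|g(R\,\cdot)\|_0\le e^{12}\|g\|_0$, integration against $\mu$ gives (1).

Put $u=(|w|+|z'|^2)/\delta$, so that $u\lesssim t\Gamma_t/\delta$ by \eqref{eq:gauge}. We have $|g|\lesssim g^*(\zeta)$ on $\{u\le1\}$. Cauchy's estimates for $\lambda\mapsto g((1+\lambda^2w)\zeta+\lambda z')$ show that the part of weight $i$ is $O(g^*(\zeta)u^{i/2})$, and that the remainder is $O(g^*(\zeta)u^{(m+1)/2})$ if $u\le1/2$. If $u>1/2$, we estimate $g$ by $g^*(\zeta)\Gamma_\delta^{2n}$ and $T_\zeta^mg$ term by term. This gives (2).
\end{proof}

Split $f\in D_\alpha$ into dyadic blocks $f=\sum_{j\ge0}f_j$. Here $f_0$ contains the terms of degree at most $1$, and $f_j$ those of degree in $(2^{j-1},2^j]$. Put $c_j=2^{j\alpha/2}\|f_j\|_0$, so that $\sum c_j^2\asymp\|f\|^2_\alpha$. The function $f_j^*$ is always formed with $\delta=2^{-j}$.

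Lemma~\ref{maximal}(1) applies to $\sigma$ with $\nu=n$. By \eqref{eq:re} it also applies to the volume measure on a compact piece $M_0$ of a complex tangential manifold $M$, with $\nu=\frac12\dim M$. Thus
\begin{equation}\label{eq:blocks}
\|f_j^*\|_{L^2(\sigma)}\lesssim2^{-j\alpha/2}c_j,\qquad\|f_j^*\|_{L^2(M_0)}\lesssim2^{-js(M)/2}c_j .
\end{equation}
The coefficients of $T_\zeta^mf_j$ are $O(2^{jm/2}f_j^*(\zeta))$. So for $m<s(M)$ the series $\sum_jT^m_\zeta f_j$ converges absolutely in $L^2(M_0)$ and depends continuously on $f\in D_\alpha$. As $f(r\,\cdot)\to f$ in norm, its sum is the jet $T_\zeta^mf$ of the introduction.

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Let $p_i\in I$ and $p_i\to f$ in $D_\alpha$. The convergence is locally uniform, and Cartan's theorem on the closedness of ideals gives (A). Along a subsequence, $T^m_\zeta p_i\to T_\zeta^mf$ for almost every $\zeta\in M_0$. The finite-dimensional space $T_\zeta^mI$ is closed, so (B) follows.
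\end{proof}

\section{Division and extension, uniformly in the ideal}\label{sec:div}

From now on $I$ is non-zero and proper, the other cases being trivial. Identify the space $\mathcal P_q$ of polynomials of degree at most $q$ with the forms of degree $q$ on $\CC^{n+1}$. We need the following consequence of the construction of the Hilbert scheme \cite{Nit} and of the description of regularity by linear resolutions \cite{EG}.

\smallskip
\emph{For large $q$, the ideal $I$ is generated by $J_I=I\cap\mathcal P_q$, and $J_I$ belongs to a compact $GL_{n+1}$-invariant subset $\cH$ of a Grassmannian of $\mathcal P_q$ with the following property. The homogeneous ideal generated by any $J\in\cH$ has a linear free resolution of length at most $n$, whose ranks do not depend on $J$.}
\smallskip

Indeed, let $\cH$ consist of the degree $q$ parts of the ideals of all subschemes of $\mathbb P^n$ with the same Hilbert polynomial as the projective closure of the scheme defined by $I$. All their ideal sheaves are $q$-regular for one $q$, and the ranks of a linear resolution are determined by the Hilbert function.

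Let $W_{-1}=\CC$ and $W_i=\mathcal P_q\otimes((\CC^{n+1})^*)^{\otimes i}$ for $i\ge0$. Elements of $W_i$ are functions of $i+1$ vectors, and we give $W_i$ a unitarily invariant Hilbert norm. Let $d_i(z):W_i\to W_{i-1}$ substitute $(1,z)$ for the last vector. The successive spaces of linear syzygies of $F_0(J)=J$ are subspaces $F_i(J)\subset W_i$, and we put $F_{-1}(J)=\CC$. They are $GL_{n+1}$-equivariant. Being kernels of maps of constant rank, they are continuous in $J$. If $\cI_J$ is the sheaf on $\CC^n$ generated by $J$, then
\begin{equation}\label{eq:res}
0\to\cO\otimes F_n(J)\xrightarrow{d_n}\cdots\xrightarrow{d_1}\cO\otimes F_0(J)\xrightarrow{d_0}\cO\to\cO/\cI_J\to0
\end{equation}
is exact. In the next lemma $(z',w)$ are the standard coordinates of $\CC^{n-1}\times\CC$. Let $\Pi_J$ be the orthogonal projection of $\mathcal P_q$ onto $J$, and put
$$e(J)=\|(1-\Pi_J)\,\partial_w\,\Pi_J\| .$$
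For a compact polycylinder $P$, that is, a product of convex compact plane sets, $A(P)$ denotes the algebra of continuous functions on $P$ that are holomorphic inside.

\begin{lemma}\label{local}
{\rm(1)} For every $\rho\in(0,1)$ there are $\rho'\in(0,\rho)$ and $C$ with the following property. If $J\in\cH$, $i\ge0$, and a holomorphic map $g:\rho\BB\to F_{i-1}(J)$ is locally in the range of $d_i$, then $g=d_it$ for a holomorphic $t:\rho'\BB\to F_i(J)$ with $\sup|t|\le C\sup|g|$.

{\rm(2)} There are $\eta,\rho_1\in(0,1)$ and $C$ with the following property. If $J\in\cH$ and $e(J)<\eta$, then there are a compact polycylinder $P$ with $\{|z'|\le\rho_1\}\subset P\subset\{|z'|<1\}$ and operators $\Lambda(w)$ on $A(P)$, holomorphic in $|w|<\rho_1$ and of norm at most $C$, such that:
\begin{itemize}
\item for every polynomial $g$, the function $g(z',w)-[\Lambda(w)g(\cdot,w)](z')$ belongs to $\cI_J$ on $\{|z'|<\rho_1,\ |w|<\rho_1\}$;
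\item $\Lambda(w)g(\cdot,w)=0$ whenever $g\in\cI_J$ near $P\times\{w\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Douady's theorem on privileged neighbourhoods \cite[\S7]{Douady}. Given a finite free resolution of a coherent sheaf near $0$, there are arbitrarily small compact polycylinders $P$, neighbourhoods of $0$, such that the corresponding complex of free $A(P)$-modules is exact and all its maps have complemented range.

Apply this to \eqref{eq:res} for a fixed $J_0\in\cH$, with $P\subset\rho\BB$. Let $X$ be a closed complement of the range of $d_0$. The complex
$$0\to A(P)\otimes F_n\to\cdots\to A(P)\otimes F_1\to(A(P)\otimes F_0)\oplus X\to A(P)\to0,$$
in which $X$ is mapped by inclusion, has a bounded homotopy $h$ with $dh+hd=1$. Let $\tilde d$ be another differential on these spaces, close to $d$ in norm. Then $\tilde dh+h\tilde d$ is invertible and commutes with $\tilde d$. So $\tilde h=h(\tilde dh+h\tilde d)^{-1}$ satisfies $\tilde d\tilde h+\tilde h\tilde d=1$. It is uniformly bounded, and it is holomorphic in any parameter in which $\tilde d$ is.

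For $J$ near $J_0$ identify $F_i(J)$ with $F_i(J_0)$ by orthogonal projection. The maps of \eqref{eq:res} for $J$ then give such a $\tilde d$. For $g\in A(P)$ write $\tilde hg=(t,\Lambda g)$, so that $g=\tilde d_0t+\Lambda g$. If $g=\tilde d_0t_1$, then $(t-t_1,\Lambda g)$ is a cycle, hence a boundary, and so $\Lambda g=0$. A map $g$ as in (1) lies in the range of $\tilde d_i$ over $A(P)$ by Theorem B, and $\tilde h$ provides a preimage with the required bound. Compactness of $\cH$ gives (1).

For (2), suppose that $e(J_0)=0$. The ideal generated by $J_0$ is then stable under $\partial_w$, so it is generated by polynomials in $z'$. Thus $w$ is not a zero divisor in $\cO/\cI_{J_0}$, and \eqref{eq:res} remains exact when restricted to $\{w=0\}$. Apply the argument above on this hyperplane, taking for $\tilde d$ the restriction of the complex of $J$ to a nearby slice $\{w=\text{const}\}$. We obtain $\Lambda(w)$ for $J$ near $J_0$ and small $|w|$. Finitely many of these neighbourhoods cover the compact set $\{e=0\}$, and they cover $\{e<\eta\}$ for small $\eta$.
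\end{proof}

Let $\phi_a$ be the involutive automorphism of $\BB$ exchanging $0$ and $a$, and put $B(a,\rho)=\phi_a(\rho\BB)$. The next result says that a function which is locally small modulo the ideal is globally small modulo the ideal.

\begin{theorem}\label{extension}
There is $\beta_0\geq0$ such that for $\beta\ge\beta_0$ and $\rho\in(0,1/2)$ the following holds, with $C$ independent of $J\in\cH$, $g$ and $\tau$. Let $g$ be holomorphic and $\tau\ge0$ measurable on $\BB$. Suppose that for each $a\in\BB$ there is a holomorphic function $h_a$ on $B(a,\rho)$ with $g-h_a\in\cI_J$ and $|h_a|\le\tau(a)$. Then there is a holomorphic function $G$ on $\BB$ with $g-G\in\cI_J$ and
$$\int_\BB|G|^2(1-|z|^2)^\beta dV\le C\int_\BB\tau^2(1-|z|^2)^\beta dV .$$
\end{theorem}

\begin{proof}
Let $\hat\phi_a$ be the linear map with $\hat\phi_a(1,z)=(1-\ip za)(1,\phi_a(z))$. For $t\in W_i$, $i\geq 0$, put $|t|_a=|t\circ\hat\phi_a|$, composing in every argument. This makes the trivial bundles with fibres $F_i(J)$ Hermitian. The matrices $\hat\phi_a\hat\phi_z$ and $(1-\ip za)\hat\phi_{\phi_a(z)}$ differ by a unitary factor on the right. Therefore the substitutions
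$$t(z)\mapsto(1-\ip za)^{-q-i}\,t(\phi_a(z))\circ\hat\phi_a\quad(i\ge0),\qquad t\mapsto t\circ\phi_a\quad(i=-1)$$
map the complex of $J$ isometrically onto the complex of $J\circ\hat\phi_a\in\cH$. So any estimate near $0$ that is uniform on $\cH$ holds near every $a$.

In particular the maps $d_i$ are uniformly bounded, and Lemma~\ref{local}(1) holds on all the balls $B(a,\rho)$. Also, the curvatures of our bundles are uniformly bounded with respect to the Bergman metric. Measure forms in this metric, and let $L^2_\beta$ refer to the weight $(1-|z|^2)^\beta dV$. For large $\beta$ the weight makes the curvature uniformly Nakano positive. The H\"ormander--Demailly theorem \cite{Dem} then shows that every smooth $\db$-closed $(0,j)$-form in $L^2_\beta$, $j\ge1$, with values in $F_i(J)$, has a primitive with a uniform bound in $L^2_\beta$. The minimal primitive is smooth by elliptic regularity.

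Let $\{a_\nu\}$ be a maximal $\epsilon$-separated set in the Bergman metric, where $\epsilon$ is small in terms of $\rho$ and $\cH$. Let $\{\chi_\nu\}$ be a partition of unity subordinate to the Bergman balls $U_\nu$ of radius $2\epsilon$ about these points, with bounded gradients. Choose $b_\nu$ within distance $\epsilon/2$ of $a_\nu$ such that $\tau(b_\nu)^2$ is at most the mean of $\tau^2$ over that ball. Put $c^{-1}_\nu=h_{b_\nu}$.

Let $\check\delta$ be the \v Cech coboundary of the cover $\{U_\nu\}$. The cochain $\check\delta c^{-1}$ has values in $\cI_J$. Applying Lemma~\ref{local}(1) repeatedly, we find holomorphic $(i+1)$-cochains $c^i$ with values in $F_i(J)$ such that
$$d_ic^i=\check\delta c^{i-1},\qquad0\le i\le n .$$
Indeed, for $i\ge1$ we have $d_{i-1}\check\delta c^{i-1}=0$, so $\check\delta c^{i-1}$ is locally in the range of $d_i$. The component $c^i_{\nu_0\dots\nu_{i+1}}$ is defined on a ball about $a_{\nu_0}$ whose radius shrinks at each step, but remains much larger than $\epsilon$ if $\epsilon$ is small enough. It is dominated by a sum of boundedly many $\tau(b_\nu)$ with $a_\nu$ near $a_{\nu_0}$. Put
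$$\omega_i=\sum c^i_{\nu_0\dots\nu_{i+1}}\,\chi_{\nu_0}\,\db\chi_{\nu_1}\wedge\dots\wedge\db\chi_{\nu_{i+1}},\qquad-1\le i\le n .$$
The $L^2_\beta$ norms of these forms are dominated by that of $\tau$. Since $\sum\chi_\nu=1$, we have $\db\omega_{i-1}=d_i\omega_i$. Also $\omega_n=0$, as it has degree $(0,n+1)$.

Put $v_n=0$, and for $i=n-1,\dots,0$ solve $\db v_i=\omega_i-d_{i+1}v_{i+1}$ with bounds in $L^2_\beta$. The right-hand side is closed because of the preceding equation. Then $G=\omega_{-1}-d_0v_0$ is holomorphic and satisfies the estimate. Locally, $g-G$ is a combination of elements of $\cI_J$ with smooth coefficients. So its Taylor series at each point lies in the ideal of formal series generated by $J$, and $g-G\in\cI_J$ by Krull's theorem.
\end{proof}

\section{Functions that are flat on the exceptional set}\label{sec:flat}

In this section we prove the following.

\begin{theorem}\label{flat}
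There are a complex tangential compact semi-algebraic set $K\subset\Sph$, possibly empty, and $N\ge N_0$ with the following property. If $f\in D_\alpha$ satisfies {\rm(A)} and $\varphi\in A^N$ is $N$-flat on $K$, then $\varphi f\in[I]$.
\end{theorem}

For a unitary matrix $U$ and $0<r\le1$ put
$$A_{U,r}(z',w)=U(r^2z',1+r^3w),\qquad J(U,r)=\{p\circ A_{U,r}:p\in J_I\}\in\cH .$$
With $\delta=r^4$, this magnifies a box of size $\delta^{1/2}$ in the tangential directions and $\delta^{3/4}$ in the normal direction. The box is much longer than a Kor\'anyi box of size $\delta$, and the proof will depend on this. Call $(U,r)$ \emph{bad} if $e(J(U,r))\ge\eta$, where $\eta$ comes from Lemma~\ref{local}(2). Let $e_n=(0,\dots,0,1)$ and
$$K=\{Ue_n:\ (U,0)\text{ is a limit of bad pairs}\}.$$
This set is compact and semi-algebraic. \L ojasiewicz's inequality on the closure of the set of bad pairs gives $c>0$ such that
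\begin{equation}\label{eq:bad}
\dist(Ue_n,K)\lesssim r^c\qquad\text{for bad }(U,r).
\end{equation}
If $K$ is empty, there are no bad pairs with small $r$.

\begin{lemma}\label{K}
The set $K$ is complex tangential.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to K$ be a semi-algebraic $C^1$ curve. Choose bad pairs $(U(t),r(t))$, semi-algebraically in $(t,\epsilon)$, such that $r(t)<\epsilon$ and $\zeta(t)=U(t)e_n$ is within $\epsilon$ of $\gamma(t)$. Let $\Pi(t)$ be the projection onto $J(U(t),r(t))$. The maps $U$, $r$, $\Pi$ are bounded and piecewise $C^1$ with monotone coordinates, and the number of pieces is bounded independently of $\epsilon$. So the integrals of $|U'|$, $|r'|$ and $\|\Pi'\|$ are bounded independently of $\epsilon$.

Write $A_t=A_{U(t),r(t)}$. Then $\frac d{dt}(p\circ A_t)=Y(p\circ A_t)$, where $Y$ is the affine vector field $(DA_t)^{-1}\frac d{dt}A_t$. A direct computation gives, as operators on $\mathcal P_q$,
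$$Y=r^{-3}\ip{\zeta'}\zeta\,\partial_w+O\big(r^{-2}|U'|+r^{-1}|r'|\big).$$
Differentiating $\Pi(p\circ A_t)=p\circ A_t$ for $p\in J_I$, we get $(1-\Pi)Y\Pi=\Pi'\Pi$. Since the pairs are bad,
$$\eta\,|\ip{\zeta'}\zeta|\lesssim r^3\|\Pi'\|+r|U'|+r^2|r'| .$$
Thus $\int_0^1|\ip{\zeta'}\zeta|\,dt=O(\epsilon)$. On the other hand, $\zeta$ has bounded variation, is within $\epsilon$ of $\gamma$, and has a bounded number of jumps, each of size $O(\epsilon)$. Integration by parts gives $\int_a^b\ip{\zeta'}\zeta\,dt=\int_a^b\ip{\gamma'}\gamma\,dt+O(\epsilon)$ for all $a<b$. Letting $\epsilon\to0$, we obtain $\ip{\gamma'}\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Let $g=\varphi f$, with dyadic blocks $g_j$ and $c_j=2^{j\alpha/2}\|g_j\|_0$. Let $\delta=2^{-l}$ be small and put $p=g_0+\dots+g_l$. We shall correct $p$ by a function of small norm. Fix $\beta\ge\max(\beta_0,-1-\alpha)$ and an integer $m\ge\max(\alpha,0)$, and put $b=|\alpha|+1$. By \eqref{eq:bergman},
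\begin{equation}\label{eq:tail}
\int_\BB|g-p|^2(1-|z|^2)^\beta dV=o(\delta^{\alpha+\beta+1}).
\end{equation}

In the coordinates at $\zeta\in\Sph$ consider the boxes
\begin{gather*}
Q=\{|z'|\le\sqrt\delta,\ |w|\le5\delta\},\qquad Q^+=\{|z'|\le\sqrt\delta,\ |w+4\delta|\le\delta\},\\
Q^0=\{|z'|<\rho_1\sqrt\delta,\ |w|<2\delta\}.
\end{gather*}
Both $Q^+$ and $Q^0$ lie in $Q$. The box $Q^+$ lies in $\BB$, at distance comparable to $\delta$ from $\Sph$. Put $T=T^m_\zeta p$ and
$$u(\zeta)=\sup_Q|p-T|+\sup_{Q^+}|g-p| .$$
By Lemma~\ref{maximal}(2) and \eqref{eq:blocks}, the $L^2(\sigma)$ norm of the first term is dominated by $\delta^{\alpha/2}\sum_{j\le l}2^{(j-l)(m+1-\alpha)/2}c_j=o(\delta^{\alpha/2})$. For the second term we use the sub-mean value inequality, Fubini's theorem and \eqref{eq:tail}. We get
\begin{equation}\label{eq:u}
\int_\Sph u^2\,d\sigma=o(\delta^\alpha).
\end{equation}

We claim that for each $\zeta$ there is a holomorphic function $h$ on $Q^0$ with
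\begin{equation}\label{eq:claim}
p-h\in\cI,\qquad|h|\lesssim u(\zeta)+\delta^b .
\end{equation}
Choose $U$ with $Ue_n=\zeta$ and put $r=\delta^{1/4}$.

Suppose first that $(U,r)$ is bad. By \eqref{eq:bad}, the flatness of $\varphi$ and the polynomial growth of $f$, we have $|g|\lesssim\delta^b$ on $Q^+$, provided that $N$ is large in terms of $I$ and $\alpha$. Since $T$ has bounded degree, $\sup_Q|T|\lesssim\sup_{Q^+}|T|\lesssim u(\zeta)+\delta^b$. So we can take $h=p$.

Suppose now that $(U,r)$ is not bad. Transport Lemma~\ref{local}(2) by $A_{U,r}$. We obtain operators $\Lambda(w)$, $|w|<\rho_1\delta^{3/4}$, acting on functions on a set $P$ with $\{|z'|\le\rho_1\sqrt\delta\}\subset P\subset\{|z'|<\sqrt\delta\}$. The $A(P)$-valued function
$$H(w)=\Lambda(w)T(\cdot,w)$$
is holomorphic in this disc. Its norm is $O(\delta^{-B})$ for a fixed $B$, because the coefficients of $T$ grow at most like a power of $1/\delta$. For $|w+4\delta|\le\delta$, condition (A) gives $H(w)=\Lambda(w)(T-g)(\cdot,w)$, and so $\|H(w)\|\lesssim u(\zeta)$.

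Apply the three circles theorem with centre $-4\delta$ and radii $\delta$, $6\delta$ and $\rho_1\delta^{3/4}/2$. For $|w|<2\delta$ it gives
$$\|H(w)\|\lesssim u(\zeta)^{1-\theta}\delta^{-B\theta},\qquad\text{where }\theta=O\big(1/\log(1/\delta)\big).$$
As $\delta^{-\theta}$ is bounded, the right-hand side is dominated by $u(\zeta)^{1-\theta}\delta^{b\theta}\le u(\zeta)+\delta^b$. Since $T-H\in\cI$ on $Q^0$, the function $h=p-T+H$ satisfies \eqref{eq:claim}.

Now apply Theorem~\ref{extension} to $p$ in the ball $R\BB$, where $R=1+\delta$. The constant does not depend on $R$, because $\cH$ is invariant under dilations. Take $\rho$ small, independently of $\delta$.
\begin{itemize}
\item If $1-\delta\le|a|<R$, the pseudohyperbolic ball of $R\BB$ with centre $a$ and radius $\rho$ lies in the box $Q^0$ at $\zeta=a/|a|$. We take $h_a$ from \eqref{eq:claim} and $\tau(a)=C(u(\zeta)+\delta^b)$.
\item If $|a|<1-\delta$, the ball with centre $a$ and radius $2\rho$ lies in $\BB$, and $1-|z|\asymp R-|a|$ on it. We take $h_a=p-g$, and $\tau(a)$ is the supremum of $|p-g|$ over the ball of radius $\rho$.
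\end{itemize}
By \eqref{eq:u}, \eqref{eq:tail} and the sub-mean value inequality, $\int_{R\BB}\tau^2(R^2-|z|^2)^\beta dV=o(\delta^{\alpha+\beta+1})$. We obtain $G$ with $p-G\in\cI$ on $R\BB$ and, by \eqref{eq:bergman},
$$\sum_j(1+j)^{-\beta-1}R^{2j}\|G^{(j)}\|_0^2=o(\delta^{\alpha+\beta+1}).$$
Since $(1+j)^{\alpha+\beta+1}R^{-2j}\lesssim\delta^{-\alpha-\beta-1}$, it follows that $\|G\|_\alpha=o(1)$. Thus $p-G\in[I]$ and $p-G\to g$ as $l\to\infty$.
\end{proof}

\section{Removing the exceptional set}\label{sec:remove}

For $f\in D_\alpha$ put
$$\fa_f=\{\varphi\in A^{N_0}:\varphi f\in[I]\}.$$
This is a closed ideal of $A^{N_0}$, and we want to show that it contains $1$. Say that $f$ is \emph{carried by} $K$ if, for some $N\ge N_0$, the ideal $\fa_f$ contains every $\varphi\in A^N$ that is $N$-flat on $K$.

\begin{theorem}\label{descent}
Let $K$ be a non-empty complex tangential compact semi-algebraic set of dimension $k$. There is a compact semi-algebraic set $K'\subset K$, empty or of dimension less than $k$, such that $M=K\setminus K'$ is a Nash manifold of dimension $k$ and the following holds. If $f\in D_\alpha$ is carried by $K$ and satisfies {\rm(B)} on $M$, then $f$ is carried by $K'$.
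\end{theorem}

This completes the proof of the main result.

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
By (A) and Theorem~\ref{flat}, $f$ is carried by a complex tangential set, which has dimension at most $n-1$. After at most $n$ applications of Theorem~\ref{descent}, $f$ is carried by the empty set. Then $1\in\fa_f$, that is, $f\in[I]$. The manifolds used depend only on $I$ and $\alpha$.
\end{proof}

We begin the proof of Theorem~\ref{descent} by choosing $K'$. Put $s=\alpha-n+k/2$. Let $m$ be the largest integer less than $s$ if $s>0$, and let $m=-1$ otherwise. In both cases $m+1\ge s$. For $m\geq0$ we have $T^m_xI=T_x^m(I\cap\mathcal P_{q+m})$. Removing from $K$ a closed semi-algebraic subset $K'$ of smaller dimension, we arrange that:
\begin{enumerate}
\item[(i)] $M=K\setminus K'$ is a Nash manifold of dimension $k$, on which $\dim T_x^mI$ is locally constant;
\item[(ii)] there are polynomials $r_1,\dots,r_n$ in $z,\bar z$ that vanish on $K$ and such that $\Delta=\det(\partial r_i/\partial\bar z_j)$ has no zeros on $M$.
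\end{enumerate}
To get (ii), take a point of $M$ at which the real Zariski closure of $K$ is non-singular. There the differentials of the polynomials vanishing on $K$ span the conormal space of $M$. As $M$ is totally real, their $(0,1)$-parts span all $(0,1)$-covectors. So for a generic choice of $r_1,\dots,r_n$ the function $\Delta$ does not vanish identically on any component of $M$, and we add its zeros in $K$ to $K'$.

The next lemma is the only place where (B) is used.

\begin{lemma}\label{atoms}
Let $f\in D_\alpha$ satisfy {\rm(B)} on $M$, let $\zeta\in M$, and let $N''$ be a positive integer. There are entire functions $\Psi_L$, $L=1,2,\dots$, such that:
\begin{enumerate}
\item their derivatives of order at most $N''$ are uniformly bounded on $K$, and $\Psi_L(\zeta)$ has a non-zero limit;
\item $\dist(\Psi_Lf,[I])\to0$ in $D_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a smooth function on $M$ with small compact support $M_0$ and $\chi(\zeta)=1$. Choose $b\in C_c^\infty(1,2)$ with $\int b=1$ and $\int\lambda^jb(\lambda)\,d\lambda=0$ for $1\le j\le N''$. Put
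\begin{gather*}
\kappa_{l,x}(z)=\int b(\lambda)\,(2^l\lambda)^{k/2}e^{-2^l\lambda(1-\ip zx)}\,d\lambda,\\
\psi_l=\int_M\chi(x)\kappa_{l,x}\,dx,\qquad\Psi_L=\frac1L\sum_{l=L+1}^{2L}\psi_l .
\end{gather*}

\emph{Proof of} (1). If $z\in K$ stays away from $M_0$, then all derivatives of $\psi_l$ at $z$ tend to zero by \eqref{eq:re}. The other points of $K$ lie in a compact part of $M$. For such $z$ the phase $x\mapsto1-\ip zx$ has a critical point at $x=z$, because $M$ is complex tangential, and its real part is $|z-x|^2/2$. The method of stationary phase \cite[Theorem~7.7.5]{Hor} gives, uniformly in $z$,
$$\mu^{k/2}\int_M\chi(x)\,\bar x^\gamma e^{-\mu(1-\ip zx)}dx=\sum_{j=0}^{|\gamma|}a_{\gamma,j}(z)\mu^{-j}+O(\mu^{-|\gamma|-1})$$
as $\mu\to\infty$, with bounded coefficients and $a_{0,0}(\zeta)\neq0$. Multiply by $\mu^{|\gamma|}$, put $\mu=2^l\lambda$ and integrate against $b$. The moment conditions remove the positive powers of $\mu$. Hence $\partial^\gamma\psi_l(z)=a_{\gamma,|\gamma|}(z)+O(2^{-l})$ for $|\gamma|\le N''$.

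\emph{Proof of} (2). Put $R_l=1+2^{-l}$ and $\Gamma=\Gamma_{2^{-l}}(z,x)$. Integration by parts in $\lambda$ gives $|\kappa_{l,x}(z)|\lesssim2^{lk/2}\Gamma^{-A}$ for every $A$ and $|z|\le R_l$. With \eqref{eq:gauge} we get, for every $A$,
\begin{equation}\label{eq:schur}
\begin{aligned}
\int_{M_0}|\kappa_{l,x}(z)|\,dx&\lesssim1\qquad(|z|\le R_l),\\
\int_\Sph|\kappa_{l,x}(R_l\xi)|\,\Gamma_{2^{-l}}(R_l\xi,x)^{A}\,d\sigma(\xi)&\lesssim2^{-l(n-k/2)} .
\end{aligned}
\end{equation}
So the $\psi_l$ are uniformly bounded on $\overline\BB$, and they tend to zero on $\overline\BB\setminus M_0$. If $\alpha\le0$, dominated convergence gives $\psi_lf\to0$, and we are done.

Let $\alpha>0$. For functions $G_l$ holomorphic near $R_l\overline\BB$ we have
\begin{equation}\label{eq:synth}
\Big\|\sum_lG_l\Big\|_\alpha^2\lesssim\sum_l2^{l\alpha}\|G_l(R_l\,\cdot)\|_0^2 .
\end{equation}
This follows from the Cauchy--Schwarz inequality in each degree $j$, since $\sum_l((1+j)2^{-l})^\alpha R_l^{-2j}$ is bounded.

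Write $T_x=T_x^m$. By (B) and (i), for almost every $x\in M_0$ there is $g_x\in I\cap\mathcal P_{q+m}$ with $T_xg_x=T_xf$, such that $x\mapsto g_x$ belongs to $L^2(M_0)$. For instance, take the solution of least norm. If $m=-1$, take $g_x=0$. The function $\int\chi(x)\kappa_{l,x}g_x\,dx$ is a finite combination of elements of $I$ with entire coefficients, so it lies in $[I]$. Moreover,
\begin{equation}\label{eq:split}
\psi_lf-\int\chi(x)\kappa_{l,x}g_x\,dx=\psi_l\sum_{j>l}f_j+Y_l,
\end{equation}
where $Y_l=\int\chi(x)\kappa_{l,x}V_{l,x}\,dx$ and
$$V_{l,x}=\sum_{j\le l}(f_j-T_xf_j)-\sum_{j>l}T_xf_j+(T_xg_x-g_x).$$
The polynomial $T_xg_x-g_x$ contains only terms of weight at least $m+1$. By Lemma~\ref{maximal}(2) and \eqref{eq:gauge} there is a fixed $A$ such that $|V_{l,x}(z)|\lesssim\Gamma^Av_l(x)$ for $|z|\le R_l$, where
$$v_l(x)=\sum_{j\le l}2^{(j-l)(m+1)/2}f_j^*(x)+\sum_{j>l}2^{(j-l)m/2}f_j^*(x)+2^{-l(m+1)/2}|g_x| .$$
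The last two terms are omitted if $m=-1$. We have $m+1\ge s$ always, and $m<s$ when these terms are present. So \eqref{eq:blocks} gives
$$\|v_l\|_{L^2(M_0)}\lesssim2^{-ls/2}b_l,\qquad b_l=1+\sum_{j\le l}c_j=o(\sqrt l),$$
with a constant depending on $f$. The Cauchy--Schwarz inequality and \eqref{eq:schur} now yield
$$\|Y_l(R_l\,\cdot)\|_0^2\lesssim2^{-l(n-k/2)}\,2^{-ls}b_l^2=2^{-l\alpha}b_l^2 .$$

Average \eqref{eq:split} over $L<l\le2L$. In the average, each $f_j$ with $j>L$ is multiplied by a function that is uniformly bounded on $R_j\overline\BB$. Hence \eqref{eq:synth} gives
$$\dist(\Psi_Lf,[I])^2\lesssim\sum_{j>L}c_j^2+\frac1{L^2}\sum_{l=L+1}^{2L}b_l^2\longrightarrow0 .\qedhere$$
\end{proof}

The averaging over $l$ is what handles the critical case $m+1=s$, in which the individual errors need not be bounded.

\begin{proof}[Proof of Theorem~\ref{descent}]
Suppose that $\fa=\fa_f$ contains all functions of $A^N$ that are $N$-flat on $K$. Take $N'$ and $E$ from Lemma~\ref{interp}(1).

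\emph{Step 1. For each $\zeta\in M$ there is $\varphi\in\fa\cap A^{N'}$ with $\varphi(\zeta)\ne0$.} Take $N''$ from Lemma~\ref{interp}(2), applied with $N'+1$ in place of $N$, and take $\Psi_L$ from Lemma~\ref{atoms}. There is a bounded sequence $\varphi_L$ in $A^{N'+1}$ such that $\varphi_L-\Psi_L$ is $(N'+1)$-flat on $K$. Then $\varphi_L-\Psi_L\in\fa$, so $\dist(\varphi_Lf,[I])\to0$. A subsequence of $\varphi_L$ converges in $A^{N'}$, and its limit is the required function.

\emph{Step 2. Almost holomorphic cut-off functions.} Call $g\in\mathcal C^{N'}(K)$ \emph{null} if $Eg\in\fa$. Null functions form a linear space, which contains every $g\in\mathcal C^{N'}(K)$ that is $N$-flat on $K$. If $h\in A^{N'}$, then $E(hg)-hEg$ is $N$-flat on $K$. So $hg$ is null whenever $h\in\fa$ or $g$ is null.

On $\{\Delta\neq0\}$ let $X_1,\dots,X_n$ be the $(0,1)$-vector fields with $X_ir_j=\delta_{ij}$. They commute, and their coefficients are polynomials divided by $\Delta$. For $\theta\in C_c^\infty(\{\Delta\ne0\}\setminus K')$ put
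$$\tilde\theta=\sum_{|\gamma|\le N'}\frac{(-r)^\gamma}{\gamma!}X^\gamma\theta,\qquad r=(r_1,\dots,r_n).$$
Then $X_i\tilde\theta=\sum_{|\gamma|=N'}(-r)^\gamma X_iX^\gamma\theta/\gamma!$, so $\tilde\theta\in\mathcal C^{N'}(K)$. The map $\theta\mapsto\tilde\theta$ is linear and does not increase supports, and $\tilde\theta=1$ on any open set where $\theta=1$.

We claim that $\tilde\theta$ is always null. By a partition of unity we may assume that the support of $\theta$ either misses $K$ or is so small that some $\varphi$ from Step~1 has no zeros on its intersection with $\overline\BB$. The first case is clear. In the second case $\tilde\theta=\varphi\cdot(\tilde\theta/\varphi)$ with $\tilde\theta/\varphi\in\mathcal C^{N'}(K)$, which proves the claim. If $K'=\emptyset$, we take $\theta=1$ near $K$ and conclude that $1\in\fa$.

\emph{Step 3. Approaching $K'$.} Let $K'\neq\emptyset$ and $K_\epsilon=\{x\in K:\dist(x,K')\ge\epsilon\}$. By \L ojasiewicz's inequality, $|\Delta|\gtrsim\epsilon^L$ on $K_\epsilon$ for some $L\ge1$. Choose a standard cut-off function $\theta_\epsilon$, equal to $1$ near $K_\epsilon$ and supported within distance $c\epsilon^L$ of $K_\epsilon$, with $c$ small. Choose another one, $\eta_\epsilon$, equal to $1$ near $\{\dist(\cdot,K')\le\epsilon\}$ and supported within distance $2\epsilon$ of $K'$. The $C^{N'}$ norms of $\tilde\theta_\epsilon$ and $\eta_\epsilon$ are dominated by a fixed power of $1/\epsilon$.

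Let $h\in A^{N_1}$ be $N_1$-flat on $K'$. If $N_1\ge N'$ is large enough, then
$$h_\epsilon=\eta_\epsilon(1-\tilde\theta_\epsilon)h\longrightarrow0\quad\text{in }C^{N'}(\overline\BB).$$
Near $K$ we have $h-h_\epsilon=h\tilde\theta_\epsilon$. So $h_\epsilon\in\mathcal C^{N'}(K)$ and $h-h_\epsilon$ is null, that is, $h-Eh_\epsilon\in\fa$. Since $Eh_\epsilon\to0$ in $A^N$ and $\fa$ is closed, $h\in\fa$. Thus $f$ is carried by $K'$.
\end{proof}

\section{The Nullstellensatz, cyclicity and powers of a polynomial}

\begin{proof}[Proof of Corollary~\ref{null}]
Every complex tangential $M$ has $s(M)\le\alpha-\frac{n+1}2$. So (B) is void in case (1) and involves only $m=0$ in case (2). Note that $T^0_\zeta I=\{0\}$ for $\zeta\in\cZ(I)$, and $T^0_\zeta I=\CC$ otherwise. The polynomial $1-\sum z_j^2$ has no zeros in $\BB$ and vanishes on the complex tangential manifold $M=\Sph\cap\RR^n$, for which $s(M)=\alpha-\frac{n+1}2$. If this number is positive, then $f=1$ satisfies (A) but not (B).
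\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
Density means that $1\in[I]$. For $f=1$, condition (A) says that $\cZ(I)\cap\BB=\emptyset$. Assume this. Then $\cZ(I)\cap\Sph$ is complex tangential. Otherwise it would contain an analytic arc $\gamma$ with $\ip{\gamma'}\gamma$ purely imaginary and non-zero. The complexification of $\gamma$ lies in $\cZ(I)$, and
$$|\gamma(t+iy)|^2=1+2\re\big(iy\ip{\gamma'(t)}{\gamma(t)}\big)+O(y^2),$$
so it would enter $\BB$.

For $f=1$, condition (B) says that $\cZ(I)$ meets every complex tangential $M$ with $\dim M>2(n-\alpha)$ in a set of measure zero. This holds if $\cZ(I)\cap\Sph$ is empty or has dimension at most $2(n-\alpha)$. Otherwise it fails on a stratum of top dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{powers}]
We test whether $p^j\in[p^{j+1}]$. Condition (A) is void. Let $\zeta\in\cZ(p)\cap\Sph$ and $o=o_\zeta(p)\geq1$. The expansion of $p^j$ begins in weight $jo$, while all terms of a multiple of $p^{j+1}$ have weight at least $(j+1)o$. So $T^m_\zeta p^j$ is the jet of such a multiple exactly when $m<jo$. This holds for all integers $0\le m<s(M)$ exactly when $jo\ge s(M)$.

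We always have $o\ge2$. Indeed, if $p$ had a term of weight $1$, then $\cZ(p)$ would be smooth at $\zeta$ and transversal to $\Sph$, so it would enter $\BB$. For $\alpha=n-1$ we have $s(M)\le(n-3)/2$. So the condition holds for all $p$ as soon as $j\ge(n-3)/4$, that is, $j\ge\lfloor n/4\rfloor$. For $p=1-\sum z_j^2$ and $M=\Sph\cap\RR^n$ we have $o=2$ and $s(M)=(n-3)/2$, so no smaller $j$ works.
\end{proof}

\begin{remark}
Theorem~\ref{main} makes sense for ideals generated by functions holomorphic near $\overline\BB$, but our proof does not cover them, since Section~\ref{sec:div} relies on the compactness of the Hilbert scheme. It would also be interesting to find the corresponding boundary conditions on products of balls, where cyclic polynomials are now understood \cite{Sampat}. There a zero variety can contain discs lying in the boundary, so the exceptional set has a different geometry.
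\end{remark}

\end{document}
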